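\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title[The capacity gap of finite constellations]{The capacity gap of finite constellations on the Gaussian channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the best input with $m$ points misses the capacity of the Gaussian channel with signal-to-noise ratio $s$ by $(\frac12+o(1))\sqrt{\pi(1-\kappa^2)m}\,\kappa^{2m}$, where $\kappa=\frac{\sqrt{1+2s}-1}{\sqrt{1+2s}+1}$. This determines the exponent studied by Wu and Verd\'u. We also show that, for every $m\geq2$, the best input is unique and symmetric.
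\end{abstract}
\maketitle\thispagestyle{empty}

Let $Y=X+Z$ be the real \emph{Gaussian channel}, where the noise $Z$ is independent of $X$ and has the standard normal density $\varphi$. Let $\cP_m$ be the set of \emph{constellations} of size $m$, i.e., of probability measures on $\R$ with at most $m$ atoms. If $X$ has law $P\in\cP_m$, its power and the mutual information between $X$ and $Y$ are
\[
S(P)=\int x^2\,dP,\qquad I(P)=-\int(\varphi*P)\log(\varphi*P)-\tfrac12\log(2\pi e).
\]
The \emph{constellation capacity} at signal-to-noise ratio $s>0$ is
\begin{equation}\label{eq_cm}
C_m(s)=\sup\big\{I(P):P\in\cP_m,\ S(P)\leq s\big\}.
\end{equation}

As $m$ grows, $C_m(s)$ increases to Shannon's capacity $C(s)=\frac12\log(1+s)$. Wu and Verd\'u \cite{WV10} proved that the convergence is exponentially fast: the Gauss--Hermite quadrature rule, used as an input, gives
\begin{equation}\label{eq_wv}
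C(s)-C_m(s)=O\big((1+1/s)^{-2m}\big).
\end{equation}
Their work left open the problem of finding the true exponent. The following result gives the exponent, the power of $m$ and the constant.

\begin{theorem}[Capacity gap]\label{th_gap}
Let $s>0$ and $\kappa=\frac{\sqrt{1+2s}-1}{\sqrt{1+2s}+1}$. Then, as $m\to\infty$,
\[
C(s)-C_m(s)\sim\tfrac12\sqrt{\pi(1-\kappa^2)\,m}\;\kappa^{2m}.
\]
In particular, $-\frac1m\log(C(s)-C_m(s))\to2\arcosh(1+1/s)$. In addition, $C(s)-C_m(s)\geq\frac25\kappa^{2m}$ for all $m\geq2$.
\end{theorem}

The proof also describes the maximizers. Since $\cP_m$ is not convex, the concavity of $I$ does not give their uniqueness or symmetry.

\begin{theorem}[Optimal constellation]\label{th_opt}
Let $s>0$ and $m\geq2$.
\begin{itemize}
\item[(a)] Problem \eqref{eq_cm} has a unique maximizer. It is symmetric, and it has exactly $m$ atoms and power $s$. It is the only critical point of $I$, as a function of weights and positions, among the laws with exactly $m$ atoms and power $s$.
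\item[(b)] The function $C_m$ is strictly concave.
\item[(c)] Divide the atoms of the maximizer by $2(1+2s)^{1/4}\sqrt{ms/(1+s)}$. As $m\to\infty$, the largest of the resulting points tends to $1$, and their normalized counting measure tends weakly to the semicircle law $\frac2\pi\sqrt{1-x^2}\,dx$ on $[-1,1]$.
\end{itemize}
\end{theorem}

The closest earlier work is by Ma, Wu and Yang \cite{MWY}. They corrected the converse bound of \cite{WV10}, and showed that for large $s$ the exponent has order $s^{-1/2}$, rather than the order $s^{-1}$ in \eqref{eq_wv}. Their upper and lower bounds differ by a constant factor in the exponent. To our knowledge, the exponent had not been determined for any value of $s$.\footnote{A different problem arises when $|X|$ is bounded and the number of atoms is free. That problem is convex, and the question is how many atoms are needed. Zero counting was applied to it in \cite{DYPS20}; see \cite{BD26,peak26} for recent results.}

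The number $\kappa$ has a simple origin. The gap is the relative entropy of $\varphi*P$ with respect to a Gaussian. If relative entropy is replaced by the $\chi^2$ divergence, it becomes the squared Hilbert--Schmidt distance between an operator of rank $m$ and a fixed operator with eigenvalues proportional to $\kappa^j$. This suggests the rate $\kappa^{2m}$, but it leaves three difficulties. Relative entropy can be far smaller than $\chi^2$ when the ratio of the two densities is large somewhere. Without convexity, it is not clear that the power constraint can be traded for a Lagrange multiplier. Finally, the rank bound misses the factor $\sqrt m$.

We resolve these difficulties with Jensen's formula and with a Rolle argument in the spirit of the one that Romero \cite{Ro21} used for sign retrieval in shift-invariant spaces, building on \cite{GRS18,GRS20}. There, first-order differential operators are applied until only a Gaussian is left, Rolle's theorem tracks the number and the order of the zeros, and Jensen's formula compares an integrated zero count with a size estimate. Here, the Rolle argument shows that the optimality conditions use up all the zeros that a certain function can have. This bounds the ratio of the densities and forces uniqueness. Jensen's formula then gives the sharp constant.

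We apply these tools to a problem without a power constraint. For $q\in(0,1)$, let $g_q$ be the centered normal density with variance $1/(1-q)$, write $D(f\|g)=\int f\log(f/g)$, and set
\begin{equation}\label{eq_delta}
\Delta_m(q)=\inf_{P\in\cP_m}D(\varphi*P\,\|\,g_q),\qquad
\tau(q)=\sqrt{\frac{1-q}{1+q}},\qquad \kappa(q)=\frac{1-\tau(q)}{1+\tau(q)}.
\end{equation}
For $q=s/(1+s)$, $\kappa(q)$ is the number in Theorem \ref{th_gap}. Given a positive measure $Q$ with finitely many atoms, let $\rho_Q=(\varphi*Q)/g_q$. We call $Q\neq0$ \emph{$q$-stationary} if $\varphi*\log\rho_Q$ and its derivative vanish at every atom of $Q$.

\begin{theorem}[Approximation theorem]\label{th_app}
Let $q\in(0,1)$, $\tau=\tau(q)$, $\kappa=\kappa(q)$.
\begin{itemize}
\item[(a)] The infimum in \eqref{eq_delta} is attained at a unique $P_m^q$, which is symmetric and has exactly $m$ atoms. The measure $Q=e^{-\Delta_m(q)}P_m^q$ is the only $q$-stationary measure with $m$ atoms, and $\rho_Q\leq\sqrt e$.
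\item[(b)] $\Delta_m(q)\geq\frac25\kappa^{2m}$ for all $m\geq1$.
\item[(c)] If $q_m\to q$, then $\Delta_m(q_m)\sim\frac12\sqrt{\pi(1-\kappa^2)m}\;\kappa(q_m)^{2m}$. The atoms of $P_m^{q_m}$, divided by $2\sqrt{mq/\tau}$, satisfy the conclusions of Theorem \ref{th_opt}(c).
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{th_gap} and \ref{th_opt}, assuming Theorem \ref{th_app}]
Let $\Theta(t)=\frac12(t-1-\log t)\geq0$. A direct computation gives, for $P\in\cP_m$ and $S=S(P)$,
\begin{align}
D(\varphi*P\,\|\,g_q)&=\tfrac{1-q}2S-I(P)-\tfrac12\big(q+\log(1-q)\big)\label{eq_lag}\\
&=C(S)-I(P)+\Theta\big((1-q)(1+S)\big).\label{eq_pyth}
\end{align}
By \eqref{eq_lag}, for all $P\in\cP_m$,
\begin{equation}\label{eq_supp}
I(P)\leq I(P_m^q)+\tfrac{1-q}2\big(S(P)-S(P_m^q)\big),
\end{equation}
with equality only if $P=P_m^q$.

\smallskip
\noindent\emph{Step 1}. We show that, for fixed $m\geq2$, $q\mapsto S(P_m^q)$ takes every positive value.

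Let $q_n\to q\in(0,1)$. Since $\Delta_m(q_n)\leq D(\varphi\|g_{q_n})$ is bounded, Theorem \ref{th_app}(a) bounds the densities $\varphi*P_m^{q_n}$ by a fixed Gaussian function. The laws $P_m^{q_n}$ are therefore tight, and $S$ and $I$ pass to the limit along weakly convergent subsequences. Every limit minimizes \eqref{eq_lag} over $\cP_m$, and so equals $P_m^q$. Thus $S(P_m^q)$ is continuous in $q$.

As $q\to0$, we have $\Delta_m(q)\leq D(\varphi\|g_q)\to0$. Since $I(P)\leq C(S(P))$, \eqref{eq_pyth} gives $S(P_m^q)\to0$. As $q\to1$, \eqref{eq_supp} gives $I(P_m^q)\to\sup_{\cP_m}I=\log m$. Since $I(P)$ is at most the entropy of $P$, all weights tend to $1/m$. If the power stayed bounded along a sequence, the atoms would stay bounded too, and a limit law would satisfy $I=\log m$. This is impossible, because $Y$ does not determine a non-constant $X$. Hence $S(P_m^q)\to\infty$.

\smallskip
\noindent\emph{Step 2}. Choose $q_m$ with $S(P_m^{q_m})=s$. By \eqref{eq_supp}, $P_m^{q_m}$ is the unique maximizer in \eqref{eq_cm}. Applying \eqref{eq_supp} to the maximizer for another power $s'$, we get
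\begin{equation}\label{eq_conc}
C_m(s')<C_m(s)+\tfrac{1-q_m}2(s'-s),\qquad s'\neq s.
\end{equation}
Hence $C_m$ is strictly concave.

Let $P$ be a critical point as in Theorem \ref{th_opt}(a), and $f=\varphi*P$. The constraints on mass and power have independent gradients. So there are $\lambda,\lambda_0\in\R$ such that $(\varphi*\log f)(x)+\lambda x^2+\lambda_0$ and its derivative vanish at the atoms. We multiply the derivative by $x$ and integrate against $P$. Since $(\log f)'(y)=\Ex[X|Y=y]-y$, this gives
\[
q:=1-2\lambda=s^{-1}\,\Ex\big[\Ex[X|Y]^2\big].
\]
As $X$ is not constant, $\Ex[X|Y]$ is neither $0$ nor $X$, and so $q\in(0,1)$. A multiple of $P$ is then $q$-stationary. Thus $P=P_m^q$, which is the maximizer by \eqref{eq_supp}. This proves Theorem \ref{th_opt}(a) and (b).

\smallskip
\noindent\emph{Step 3}. Now let $q=s/(1+s)$. We apply \eqref{eq_pyth} to $P_m^{q_m}$, once with $q$ and once with $q_m$, and obtain
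\begin{equation}\label{eq_sand}
\Delta_m(q)\leq C(s)-C_m(s)=\Delta_m(q_m)-\Theta\Big(\frac{1-q_m}{1-q}\Big).
\end{equation}
The last claim of Theorem \ref{th_gap} follows from Theorem \ref{th_app}(b). By \eqref{eq_wv} and \eqref{eq_conc}, each limit point of $(1-q_m)/2$ is the slope of a supporting line of $C$ at $s$. Since $C'(s)=(1-q)/2$, we get $q_m\to q$. By Theorem \ref{th_app}(c), $\Delta_m(q_m)$ is exponentially small in $m$. By \eqref{eq_sand}, so is the term with $\Theta$, and hence so is $q_m-q$. Therefore $\kappa(q_m)^{2m}\sim\kappa^{2m}$. The remaining claims now follow from \eqref{eq_sand} and Theorem \ref{th_app}(c).
\end{proof}

The proof of Theorem \ref{th_app} starts with zero counting. Zeros are real and counted with multiplicity, unless stated otherwise. Fix $q\in(0,1)$, and let $\cR_m$ be the class of functions
\begin{equation}\label{eq_rho}
\rho(y)=e^{-qy^2/2}\sum_{j=1}^mc_je^{x_jy},\qquad c_j>0,\quad x_1<\dots<x_m.
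\end{equation}
These are exactly the ratios $\rho_Q$ of the measures $Q$ with $m$ atoms $x_1,\dots,x_m$. We write $U_\rho=\varphi*\log\rho$. Parts (a) and (b) of the next lemma are classical.

\begin{lemma}\label{lem_rolle}
\begin{itemize}
\item[(a)] Let $F(y)=\sum_{j=1}^m\pi_j(y)e^{x_jy}$ be non-zero, with distinct real $x_j$ and real polynomials $\pi_j$ of degree less than $k_j$. Then $F$ has at most $\sum_jk_j-1$ zeros. If $\pi_j(y)=\alpha_j+\beta_jy$ and $F$ has $2m-1$ distinct zeros, then the $\beta_j$ are non-zero and all have the same sign.
\item[(b)] If $V:\R\to\R$ is continuous, grows at most polynomially, and vanishes at no more than $n$ points, then $\varphi*V$ has at most $n$ zeros.
\item[(c)] If $\rho\in\cR_m$, then $U_\rho$ has at most $2m$ zeros.
\end{itemize}
\end{lemma}

\begin{proof}
Since $(\partial-x)F=e^{xy}(e^{-xy}F)'$, Rolle's theorem shows that $\partial-x$ lowers the number of zeros by at most one, and produces a zero between any two distinct zeros of $F$.

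(a) The bound follows by induction, as $\partial-x_j$ lowers $k_j$ by one. In the second claim, the bound forces $\beta_j\neq0$ for all $j$. Fix $j$, and apply the factors of $\prod_{k\neq j}(\partial-x_k)^2$ one at a time. At each stage the bound is attained, so the zeros are simple and the new zeros lie strictly between the old ones. At the largest old zero, the new function equals the derivative of the old one. Hence the sign near $+\infty$ never changes. The last function has the form $\big(\alpha+\beta_jy\prod_{k\neq j}(x_j-x_k)^2\big)e^{x_jy}$, so $\beta_j$ has the sign of $F$ near $+\infty$.

(b) Let $V$ change sign at exactly $n'\leq n$ points. Suppose that
\[
(\varphi*V)(z)=e^{-z^2/2}\int e^{zy}V(y)\varphi(y)\,dy
\]
vanishes to order at least $k_i$ at distinct points $z_i$, with $\sum_i k_i=n'+1$. Then $\int FV\varphi=0$ for all $F=\sum_i\pi_i(y)e^{z_iy}$ with $\deg\pi_i<k_i$. Some non-zero $F$ of this form vanishes at the $n'$ sign changes. By (a), these zeros are simple and there are no others. So $FV$ has constant sign and finitely many zeros, a contradiction.

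(c) The operator $\prod_j(\partial-x_j)^2$ has order $2m$ and annihilates $\sum_jc_je^{x_jy}$. It therefore maps $e^{qy^2/2}(1-\rho(y))$ to
\[
\prod_j(\partial-x_j)^2e^{qy^2/2}=\int\prod_j(\sqrt q\,t-x_j)^2\,e^{\sqrt q\,ty}\varphi(t)\,dt>0.
\]
Hence $\log\rho$ vanishes at no more than $2m$ points, and (b) applies.
\end{proof}

We say that $\rho\in\cR_m$ \emph{touches at} $z=(z_1<\dots<z_m)$ if $U_\rho(z_i)=U_\rho'(z_i)=0$ for all $i$. Thus $Q$ is $q$-stationary when $\rho_Q$ touches at its own vector of exponents $x=(x_1,\dots,x_m)$. We show that $x$ is a contractive function of $z$. The device of prescribing the zeros and then moving them comes from the theory of monosplines; see \cite{Br86,MP77}.

\begin{lemma}\label{lem_contr}
Let $\rho,\tilde\rho\in\cR_m$ have exponents $x,\tilde x$ and touch at $z,\tilde z$, respectively. Then $\rho\leq\sqrt e$ and
\[
\|x-\tilde x\|_\infty\leq q\,\|z-\tilde z\|_\infty.
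\]
\end{lemma}

\begin{proof}
\emph{Step 1}. The function $\log\rho(y)+qy^2/2$ is convex and grows at most linearly. Convolving it with $\varphi$, we see that $U_\rho\to-\infty$ at $\pm\infty$, and that $\log\rho\leq U_\rho+q/2$. By Lemma \ref{lem_rolle}(c), the $z_i$ are exactly double zeros of $U_\rho$, and there are no other zeros. Hence $U_\rho\leq0$, $U_\rho''(z_i)<0$, and $\rho\leq\sqrt e$.

\smallskip
\noindent\emph{Step 2}. Let $\Omega$ be the set of vectors at which some element of $\cR_m$ touches. That element is unique. Indeed, if $\rho_1\neq\rho_2$, then $\log(\rho_1/\rho_2)$ vanishes at no more than $2m-1$ points by Lemma \ref{lem_rolle}(a), so $U_{\rho_1}-U_{\rho_2}$ has at most $2m-1$ zeros.

The derivative of $U_\rho$ in a non-zero direction $(\dot c,\dot x)$ of the parameters in \eqref{eq_rho} is
\[
\dot U=\varphi*V,\qquad V(y)=\frac{\sum_j(\dot c_j+c_j\dot x_jy)e^{x_jy}}{\sum_jc_je^{x_jy}}.
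\]
It also has at most $2m-1$ zeros. So the Jacobian of $(U_\rho(z_i),U_\rho'(z_i))_{i}$ with respect to $(c,x)$ is invertible. By the implicit function theorem, $\Omega$ is open and $(c,x)$ is a smooth function of $z\in\Omega$.

Take $(\dot c,\dot x)=\partial(c,x)/\partial z_i$. Differentiating the touching conditions gives
\[
\dot U(z_k)=0,\qquad\dot U'(z_k)=-U_\rho''(z_i)\,\delta_{ik},\qquad k=1,\dots,m.
\]
This accounts for all $2m-1$ possible zeros of $\dot U$. Its only sign change is thus at $z_i$, and it is positive near $+\infty$. By Lemma \ref{lem_rolle}(b), $V$ vanishes at $2m-1$ distinct points. By Lemma \ref{lem_rolle}(a), the $\dot x_j$ are then non-zero and have a common sign. That sign is positive, because $\dot U(y)=\dot x_my+O(1)$ as $y\to+\infty$.

The translate $\rho(\cdot-t)$ belongs to $\cR_m$, has exponents $x_j+qt$, and touches at the points $z_i+t$. Altogether,
\begin{equation}\label{eq_mono}
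\frac{\partial x_j}{\partial z_i}>0,\qquad\sum_{i=1}^m\frac{\partial x_j}{\partial z_i}=q\qquad\text{on }\Omega.
\end{equation}

\smallskip
\noindent\emph{Step 3}. By \eqref{eq_mono}, it suffices to show that the segment from $z$ to $\tilde z$ lies in $\Omega$. Otherwise, let $z^*$ be its first point outside $\Omega$. Before $z^*$, the exponents stay bounded by \eqref{eq_mono}, and $\sum_jc_j=\rho(0)\leq\sqrt e$. The sum $\sum_jc_j$ is also bounded away from zero, because $0=U_\rho(z_1)\leq\log\sum_jc_j+O(1)$.

Along some sequence tending to $z^*$, the parameters therefore converge, and the functions $\rho$ converge to some $\rho^*\in\cR_n$ with $1\leq n\leq m$. Along that sequence $|\log\rho(y)|=O(1+y^2)$ uniformly, so $U_\rho$ and $U_\rho'$ converge locally uniformly. Hence $U_{\rho^*}$ has a multiple zero at each of the $m$ distinct points $z_i^*$. Lemma \ref{lem_rolle}(c) gives $n=m$, so that $z^*\in\Omega$, a contradiction.
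\end{proof}

It is convenient to leave the total mass free. Let $\Phi(t)=t\log t-t+1$ and $\Psi(Q)=\int\Phi(\rho_Q)\,g_q$. For $P\in\cP_m$ and $D=D(\varphi*P\|g_q)$, we have $\Psi(MP)=MD+\Phi(M)$. This is smallest for $M=e^{-D}$, and so
\begin{equation}\label{eq_psi}
\inf\{\Psi(Q):Q\geq0\text{ has at most $m$ atoms}\}=1-e^{-\Delta_m(q)}.
\end{equation}
The quotient $\Phi(t)/(t-1)^2=\int_0^1\frac{1-\theta}{1+\theta(t-1)}\,d\theta$ decreases in $t$. It equals $1$ at $t=0$, $\frac12$ at $t=1$, and $0.417\ldots$ at $t=\sqrt e$. In particular,
\begin{equation}\label{eq_phi}
\Phi(t)\leq(t-1)^2\ \ \text{for }t\geq0,\qquad\Phi(t)\geq\tfrac25(t-1)^2\ \ \text{for }0\leq t\leq\sqrt e.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th_app}(a)]
Since $I\leq\log m$, \eqref{eq_lag} shows that a minimizing sequence has bounded power. A subsequence converges weakly to some $P\in\cP_m$, which is a minimizer by Fatou's lemma applied to $\Psi$.

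For any minimizer $P$, the measure $Q=e^{-\Delta_m(q)}P$ attains \eqref{eq_psi}. Let $U=U_{\rho_Q}$. The derivatives of $\Psi$ with respect to the weight and the position of an atom $x_j$ are $U(x_j)$ and $Q(\{x_j\})U'(x_j)$. Hence $Q$ is $q$-stationary. By convexity of $\Phi$ and monotone convergence, the right derivative of $\varepsilon\mapsto\Psi(Q+\varepsilon\delta_x)$ at $0$ is $U(x)$, which is negative for large $x$. So $Q$ cannot have fewer than $m$ atoms.

By Lemma \ref{lem_contr}, $\rho_Q\leq\sqrt e$, and the atoms of any other $q$-stationary measure with $m$ atoms satisfy $\|x-\tilde x\|_\infty\leq q\|x-\tilde x\|_\infty$. Hence $x=\tilde x$, and the two measures coincide by Step 2 of that lemma. Symmetry follows from uniqueness.
\end{proof}

For the asymptotics we use the Hermite polynomials $h_n$, orthonormal with respect to $\varphi$, and the following classical facts; see, e.g., \cite{Sz75}. We have $\sum_nh_n(u)\xi^n/\sqrt{n!}=e^{\xi u-\xi^2/2}$, the recurrence
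\begin{equation}\label{eq_rec}
uh_n=\sqrt{n+1}\,h_{n+1}+\sqrt n\,h_{n-1},
\end{equation}
and Mehler's formula
\begin{equation}\label{eq_mehler}
\sum_{n\geq0}r^nh_n(u)h_n(v)=\frac1{\sqrt{1-r^2}}\exp\Big(\frac{2ruv-r^2(u^2+v^2)}{2(1-r^2)}\Big),\quad|r|<1.
\end{equation}
The functions $\psi_n(u)=\pi^{-1/4}h_n(\sqrt2u)e^{-u^2/2}$ are uniformly bounded and form an orthonormal basis of $L^2(\R)$. We also use the well-known fact that the zeros of $h_m$, divided by $2\sqrt m$, lie in $[-1,1]$ and are asymptotically distributed according to the semicircle law. Set
\[
b_k=4^{-k}\binom{2k}k\sim\frac1{\sqrt{\pi k}},\qquad R_k(u)=\sqrt{b_k}\,h_{2k}(\sqrt2u),
\]
and note that $\sum_kb_kt^k=(1-t)^{-1/2}$.

\begin{lemma}\label{lem_herm}
\begin{itemize}
\item[(a)] For integers $|d|\leq n$,
\[
h_{n+d}\,h_{n-d}=\sum_{l=0}^nb_{n,d,l}\,R_{n-l},
\]
where $b_{n,0,l}=b_l$ and $|b_{n,d,l}|\lesssim1+|d|$, with an absolute constant. For fixed $d$ and $l$, $b_{n,d,l}\to b_l$ as $n\to\infty$.
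\item[(b)] For complex $|z|>2$, write $z=\zeta+1/\zeta$ with $|\zeta|<1$. The quotients $h_{m-j}(\sqrt mz)/h_m(\sqrt mz)$, $0\leq j\leq m$, have modulus at most $1$. For fixed $j$ and $\delta>0$, they tend to $\zeta^j$ as $m\to\infty$, uniformly on $|z|\geq2+\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The product of the generating functions at $\xi e^{i\theta}$ and $\xi e^{-i\theta}$ is
\[
e^{2\xi u\cos\theta-\xi^2\cos^2\theta}\,e^{\xi^2\sin^2\theta}.
\]
The first factor is the generating function of the $h_k(\sqrt2u)$ at $\sqrt2\xi\cos\theta$. We compare the coefficients of $\xi^{2n}e^{2id\theta}$, using that $\cos^{2k}\theta\sin^{2l}\theta$ has mean $b_kb_l\,k!\,l!/(k+l)!$. This gives the expansion, with
\[
b_{n,d,l}=b_l\cdot\frac{\sqrt{(n+d)!\,(n-d)!}}{n!}\cdot
\frac{\int_0^\pi\cos(2d\theta)\cos^{2n-2l}\theta\,\sin^{2l}\theta\,d\theta}{\int_0^\pi\cos^{2n-2l}\theta\,\sin^{2l}\theta\,d\theta}.
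\]
The square of the second factor lies between $1$ and $\exp(d^2/(n-|d|+1))$. The third factor has modulus at most $1$. It tends to $1$ for fixed $d,l$, since the weight concentrates at $0$ and $\pi$. This proves everything except the bound for $|d|>\sqrt n$. In that range, we use orthogonality and the Cauchy--Schwarz inequality:
\[
\sqrt{b_{n-l}}\;|b_{n,d,l}|=\pi^{-1/4}\Big|\int h_{n+d}\,h_{n-d}\,e^{-u^2/2}\,\psi_{2n-2l}\,du\Big|\lesssim1.
\]
Hence $|b_{n,d,l}|\lesssim(1+n)^{1/4}\leq1+|d|$.

(b) Let $r_k=h_{k-1}(\sqrt mz)/h_k(\sqrt mz)$, with $r_0=0$. By \eqref{eq_rec},
\[
r_{k+1}=\frac{\sqrt{k+1}}{\sqrt mz-\sqrt k\,r_k}.
\]
By induction, $|r_k|\leq1$ for $k\leq m$. For fixed $j$, it follows that $r_{m-j}=1/(z-r_{m-j-1})+o(1)$ uniformly. If $|z|\geq2+\delta$, the map $r\mapsto1/(z-r)$ is a contraction of the closed unit disk, with constant $(1+\delta)^{-2}$ and fixed point $\zeta$. Iterating it shows that $r_{m-j}\to\zeta$ uniformly.
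\end{proof}

The case $d=0$ of part (a) says that $\sum_kR_kt^k=(1-t)^{1/2}\sum_nh_n^2t^n$. The Taylor coefficients $b_l'$ of $(1-t)^{1/2}$ are absolutely summable, and
\begin{equation}\label{eq_inv}
R_k=\sum_{l=0}^kb_l'\,h_{k-l}^2,\qquad\int R_k\,\varphi=b_k.
\end{equation}

We now change variables so that the channel becomes diagonal. With $\tau=\tau(q)$ and $\kappa=\kappa(q)$, let
\begin{equation}\label{eq_var}
x=\sqrt{\frac q\tau}\;u,\qquad y=\sqrt{\frac2{\tau(1+q)}}\;v,\qquad G(v)=\sqrt{\frac\tau\pi}\,e^{-\tau v^2},
\end{equation}
so that $g_q(y)\,dy=G(v)\,dv$. Let $\gamma$ be the centered normal density with variance $q/(1-q)$. To a measure $Q\geq0$ with finitely many atoms we attach an atomic measure $\mu$, a functional $L$ on polynomials, and a function $W$:
\begin{gather*}
\mu(\{u\})=\sqrt{\frac\tau q}\;\frac{\varphi(u)}{\gamma(x)}\,Q(\{x\}),\qquad L(F)=\int F\varphi\,du-\int F\,d\mu,\\
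W(v)=\sqrt{G(v)}\,\big(1-\rho_Q(y)\big).
\end{gather*}
The map $Q\mapsto\mu$ is a bijection that preserves symmetry and the number of atoms. The functional $L$ is the error of $\mu$ as a quadrature rule, and $\|W\|_2^2=\int(\rho_Q-1)^2g_q$.

Rescaled Hermite nodes were used for quadrature with Gaussian kernels in \cite{KS19}. The inequality in the next lemma adapts the low-rank argument that \cite{MWY} applies to trigonometric moment matrices.

\begin{lemma}\label{lem_diag}
We have
\begin{equation}\label{eq_W}
W=(1-\kappa^2)^{1/4}\sum_{n\geq0}\kappa^{n/2}\,L\big(h_n(\sqrt2\,\cdot)\big)\,\psi_n.
\end{equation}
If $Q$ has at most $m$ atoms, then $\|W\|_2^2\geq\kappa^{2m}$.
\end{lemma}

\begin{proof}
Since $g_q=\varphi*\gamma$, the function $\sqrt{g_q}\,(1-\rho_Q)$ is the integral of the kernel $\varphi(y-x)\gamma(x)/\sqrt{g_q(y)}$ against $dx-dQ(x)/\gamma(x)$. This kernel is a constant multiple of
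\[
\exp\Big(-\frac{x^2}{2q}+xy-\frac{(1+q)y^2}4\Big)=\exp\Big(-\frac{u^2+v^2}{2\tau}+\frac{2\sqrt\kappa\,uv}{1-\kappa}\Big).
\]
By \eqref{eq_mehler}, it is also a constant multiple of $\varphi(u)\sum_n\kappa^{n/2}h_n(\sqrt2u)\psi_n(v)$. We may integrate termwise, because $\|\psi_n\|_1+\|\psi_n\|_\infty\lesssim\sqrt{1+n}$. This gives \eqref{eq_W} up to a positive factor independent of $Q$. For $Q=0$ we have $\|W\|_2=1$, while by \eqref{eq_inv} the series has squared norm $\sum_k\kappa^{2k}b_k=(1-\kappa^2)^{-1/2}$. This identifies the factor.

Formula \eqref{eq_mehler} also shows that
\[
\sqrt{1-\kappa^2}\sum_n\kappa^nh_n(\sqrt2u)h_n(\sqrt2u')=(1-\kappa^2)\Big(\sum_j\kappa^jh_j(u)h_j(u')\Big)^2.
\]
Applying $L$ in both variables yields
\[
\|W\|_2^2=(1-\kappa^2)\sum_{j,k\geq0}\kappa^{j+k}L(h_jh_k)^2.
\]
The matrix $\big(\kappa^{(j+k)/2}L(h_jh_k)\big)_{j,k}$ is $\operatorname{diag}(\kappa^j)$ minus a matrix of rank at most $m$. By the Schmidt--Eckart--Young theorem on best low-rank approximation, its squared Hilbert--Schmidt norm is at least $\sum_{j\geq m}\kappa^{2j}=\kappa^{2m}/(1-\kappa^2)$.
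\end{proof}

\begin{proof}[Proof of Theorem \ref{th_app}(b)]
Let $Q$ be the measure in part (a). Since $\rho_Q\leq\sqrt e$, \eqref{eq_psi} and \eqref{eq_phi} give $\Delta_m(q)\geq\Psi(Q)\geq\frac25\|W\|_2^2\geq\frac25\kappa^{2m}$.
\end{proof}

From now on we fix a sequence $q_m\to q\in(0,1)$. Objects with index $m$, and the value of $\Psi$ on them, refer to the parameter $q_m$. The symbols $\kappa$ and $\tau$ refer to $q$. Set
\[
\eta_m^2=\sqrt{1-\kappa_m^2}\;\frac{\kappa_m^{2m}}{b_m}\sim\sqrt{\pi(1-\kappa^2)m}\;\kappa_m^{2m}.
\]
We consider symmetric measures $Q_m\geq0$ such that $\mu_m$ is carried by the zeros of a real polynomial
\begin{equation}\label{eq_p}
p_m=\sum_{0\leq j\leq m/2}a_{m,j}\,h_{m-2j},\qquad\sum_ja_{m,j}^2=1.
\end{equation}
Let $E_{m,i}=L_m(R_{m+i})$ for $i\geq-m$, and extend $a_{m,j}$ and $E_{m,i}$ by zero to all integer indices. By symmetry, \eqref{eq_W} becomes
\begin{equation}\label{eq_Wm}
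\frac{W_m}{\eta_m}=\sum_{i\geq-m}\kappa_m^i\Big(\frac{b_m}{b_{m+i}}\Big)^{1/2}E_{m,i}\;\psi_{2m+2i}.
\end{equation}
Here $(b_m/b_{m+i})^{\pm1}\lesssim1+|i|$, and $b_m/b_{m+i}\to1$ for fixed $i$. The next lemma expresses the limiting error through a single analytic function, to which Jensen's formula applies.

\begin{lemma}\label{lem_jensen}
Assume that $\|W_m\|_2=O(\eta_m)$. Then $|a_{m,j}|\lesssim(1+j)^2\kappa_m^j$, and every subsequence has a further subsequence along which all the limits $a_j=\lim a_{m,j}$ and $E_i=\lim E_{m,i}$ exist. Along it, the following hold.
\begin{itemize}
\item[(a)] The function $a(t)=\sum_ja_jt^j$ is non-zero and lies in the Hardy space $H^2$ of the disk $|t|<1/\kappa$. The sum $\|E\|^2:=\sum_i\kappa^{2i}E_i^2$ is finite, and $E(t)=\sum_iE_it^i$ satisfies
\begin{equation}\label{eq_E}
E(t)=(1-t)^{1/2}\,\frac{a(1/t)}{a(t)}\qquad\text{a.e. on }|t|=\kappa.
\end{equation}
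\item[(b)] If $n_a(r)$ is the number of complex zeros of $a$ in $|t|\leq r$, then
\begin{equation}\label{eq_jensen}
\log\|E\|\geq\int_\kappa^{1/\kappa}n_a(r)\,\frac{dr}r.
\end{equation}
\item[(c)] We have $\liminf2\Psi(Q_m)/\eta_m^2\geq\|E\|^2$. If the coefficients in \eqref{eq_Wm} are dominated by a fixed sequence in $\ell^2(\Z)$, then $2\Psi(Q_m)/\eta_m^2\to\|E\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1}. By \eqref{eq_Wm}, $|E_{m,i}|\lesssim(1+|i|)\kappa_m^{-i}$. Since $p_m$ vanishes on the support of $\mu_m$, we have $L_m(p_mh_{m+2k})=a_{m,-k}$ for all integers $k\geq-m/2$. By Lemma \ref{lem_herm}(a), this reads
\begin{equation}\label{eq_conv}
a_{m,-k}=\sum_{0\leq j\leq m/2}\ \sum_{l=0}^{m+k-j}a_{m,j}\;b_{m+k-j,\,k+j,\,l}\;E_{m,k-j-l}.
\end{equation}
The general term is $O\big((1+|k|+j+l)^2\kappa_m^{j+l-k}\big)$. Summing over $j$ and $l$ gives the stated bound on the coefficients of $p_m$. A diagonal argument provides the subsequence. By dominated convergence, $\sum_ja_j^2=1$, and by Fatou's lemma, $\|E\|<\infty$.

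Dominated convergence in \eqref{eq_conv} gives
\[
a_{-k}=\sum_{j,l\geq0}a_j\,b_l\,E_{k-j-l},\qquad k\in\Z.
\]
The right-hand side is the coefficient of $t^k$ in $a(t)(1-t)^{-1/2}E(t)$. This function is square integrable on $|t|=\kappa$, since its first two factors are analytic in the unit disk. Hence $\sum_ja_j^2\kappa^{-2j}<\infty$, and (a) follows.

\smallskip
\noindent\emph{Step 2}. Let $M_r(F)$ be the mean of $\log|F|$ over the circle $|t|=r$. For a non-zero function in $H^2$, this mean is finite on the boundary circle, and is at least as large there as on any inner circle \cite[Chapter 2]{Du70}. Since $M_\kappa(1-t)=0$, the concavity of the logarithm, \eqref{eq_E} and Jensen's formula give, for $\kappa<r_0<1/\kappa$,
\begin{align*}
\log\|E\|\geq M_\kappa(E)&=M_{1/\kappa}(a)-M_\kappa(a)\\
&\geq M_{r_0}(a)-M_\kappa(a)=\int_\kappa^{r_0}n_a(r)\,\frac{dr}r.
\end{align*}
Letting $r_0\to1/\kappa$ proves (b).

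\smallskip
\noindent\emph{Step 3}. Fix $\delta\in(0,1)$, and let $\cB_m$ be the set of $v$ for which $|\rho_{Q_m}(y)-1|>\delta$. We claim that
\begin{equation}\label{eq_bad}
\int_{\cB_m}\psi_{2m+2i}^2\to0\qquad\text{for every fixed }i.
\end{equation}
Since $\kappa=e^{-2\artanh\tau}$,
\[
\int_{\cB_m}e^{-\tau_mv^2}dv\lesssim\delta^{-2}\|W_m\|_2^2\leq e^{-4m\artanh\tau+o(m)}.
\]
Formula \eqref{eq_mehler} on the diagonal, with $\frac{1-r}{1+r}=\frac\tau2$, gives
\[
\psi_n(v)^2\lesssim e^{2n\artanh(\tau/2)}\,e^{-\tau v^2/2}.
\]
As $\artanh$ is strictly convex on $[0,1)$, there is $\alpha\in(0,\frac12)$ with $\alpha\artanh\tau>\artanh(\tau/2)$. By H\"older's inequality, for large $m$,
\[
\int_{\cB_m}e^{-\tau v^2/2}dv\lesssim\Big(\int_{\cB_m}e^{-\tau_mv^2}dv\Big)^{\alpha}.
\]
The last three estimates imply \eqref{eq_bad}.

The integral formula for $\Phi(t)/(t-1)^2$ and \eqref{eq_phi} show that
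\begin{equation}\label{eq_two}
\frac1{1+\delta}\int_{\R\setminus\cB_m}W_m^2\;\leq\;2\Psi(Q_m)\;\leq\;\frac{\|W_m\|_2^2}{1-\delta}+2\int_{\cB_m}W_m^2.
\end{equation}
By \eqref{eq_Wm} and \eqref{eq_bad}, the inner product of $1_{\R\setminus\cB_m}W_m/\eta_m$ with $\psi_{2m+2i}$ tends to $\kappa^iE_i$. Bessel's inequality then gives $\liminf2\Psi(Q_m)/\eta_m^2\geq\|E\|^2/(1+\delta)$. If the coefficients in \eqref{eq_Wm} are dominated, the tails of that series are uniformly small in $L^2$. In that case $\|W_m\|_2/\eta_m\to\|E\|$, and \eqref{eq_bad} makes the last term in \eqref{eq_two} equal to $o(\eta_m^2)$. Letting $\delta\to0$ proves (c).
\end{proof}

By \eqref{eq_jensen}, $\|E\|\geq1$. The Gauss--Hermite rule in the variable $u$ has $a=1$ and $E=(1-t)^{1/2}$, so it does not attain this bound. To approach the bound, we modify the end of the Jacobi matrix, as in the description of positive quadrature rules by Peherstorfer \cite{Pe90} and Xu \cite{Xu94}.

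\begin{lemma}\label{lem_constr}
Let $a(t)=\sum_{j=0}^Ka_jt^j$ be a real polynomial of degree $K\geq1$ without zeros in $|t|\leq1$. For large $m$ there are measures $Q_m\geq0$ with at most $m$ atoms such that
\[
\frac{2\Psi(Q_m)}{\eta_m^2}\longrightarrow\frac1{2\pi\kappa}\int_{|t|=\kappa}|1-t|\,\Big|\frac{a(1/t)}{a(t)}\Big|^2\,|dt|.
\]
\end{lemma}

\begin{proof}
Normalize $a$ so that $a_0>0$ and $\sum_ja_j^2=1$. Let $p_m=\sum_ja_jh_{m-2j}$ and $N=m-2K$.

\smallskip
\noindent\emph{Step 1}. We construct $\mu_m$. By \eqref{eq_rec}, $p_m=A_mh_N-B_mh_{N-1}$, where the polynomials $A_m$ and $B_m$ have degrees $2K$ and $2K-1$ and positive leading coefficients. In the variable $u/\sqrt m$ they converge to polynomials $A$ and $B$ of the same degrees. The limiting recurrence is that of the Chebyshev polynomials, and so
\[
A(2\cos\theta)=\frac{\Im\big(e^{i\theta}\sigma(\theta)\big)}{\sin\theta},\quad
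B(2\cos\theta)=\frac{\Im\,\sigma(\theta)}{\sin\theta},\quad
\sigma(\theta)=\sum_{j=0}^Ka_je^{2i(K-j)\theta}.
\]
All $K$ complex zeros of $\sum_ja_jt^{K-j}$ lie in the open unit disk, and $\sigma(0)=a(1)>0$. Hence $\arg\sigma$ increases strictly from $0$ to $2K\pi$ on $[0,\pi]$. At the point where it equals $k\pi$, $1\leq k\leq2K-1$, $B$ vanishes and $A$ has sign $(-1)^k$. So all the zeros of $A$ and $B$ are real and simple, and they strictly interlace. The same holds for $A_m$ and $B_m$ when $m$ is large. Therefore
\[
\sqrt N\,\frac{B_m(u)}{A_m(u)}=\sum_{k=1}^{2K}\frac{\beta_k^2}{u-\alpha_k}\qquad\text{with }\alpha_k,\beta_k\in\R.
\]

Let $J_N$ be the symmetric tridiagonal $N\times N$ matrix with zero diagonal and off-diagonal entries $\sqrt1,\dots,\sqrt{N-1}$, so that $\det(u-J_N)=\sqrt{N!}\,h_N(u)$. Let $J$ be obtained from $J_N\oplus\operatorname{diag}(\alpha_k)$ by placing $\beta_k$ in the positions $(N,N+k)$ and $(N+k,N)$. Taking a Schur complement,
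\[
\det(u-J)=\sqrt{N!}\,\Big(h_N(u)-\frac{B_m(u)}{A_m(u)}\,h_{N-1}(u)\Big)\prod_k(u-\alpha_k),
\]
which is a multiple of $p_m$. Let $\mu_m$ be the spectral measure of $J$ at the first basis vector. It is a probability measure carried by the zeros of $p_m$.

A closed walk from the first index that leaves the block $J_N$ has length at least $2N$. Hence $\mu_m$ has the same moments as $\varphi$ up to order $2N-1$. For large $m$ we have $2N-1\geq m-1$, so these moments determine a measure on the zeros of $p_m$. In particular, $\mu_m$ is symmetric. Let $Q_m$ be the corresponding measure.

\smallskip
\noindent\emph{Step 2}. We bound $E_{m,i}$. By Lemma \ref{lem_herm}(b), $p_m(\sqrt mz)/h_m(\sqrt mz)\to a(\zeta^2)$ uniformly on $|z|\geq2+\delta$, and the limit is bounded away from zero. So $|u|\leq(2+o(1))\sqrt m$ on the support of $\mu_m$. By \eqref{eq_rec},
\[
\begin{pmatrix}h_{k+1}\\h_k\end{pmatrix}=T_k\begin{pmatrix}h_k\\h_{k-1}\end{pmatrix},\qquad
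T_k=\begin{pmatrix}u/\sqrt{k+1}&-\sqrt{k/(k+1)}\\1&0\end{pmatrix}.
\]
Fix $n$, and let $m\to\infty$. Uniformly for $k\geq N-1$ and $u$ in the support of $\mu_m$, the product $T_{k+n-1}\cdots T_k$ is within $o(1)$ of $\big(\begin{smallmatrix}2\cos\theta&-1\\1&0\end{smallmatrix}\big)^n$ for some real $\theta$. The entries of this power have the form $\pm\sin(j\theta)/\sin\theta$ with $0\leq j\leq n+1$. So the product has norm at most $2n+3$ for large $m$. Since $(2n+3)^{1/n}\to1$, we obtain, for each $\varepsilon>0$ and all large $m$,
\[
h_k(u)^2\lesssim e^{\varepsilon(k-N)}\big(h_{N-1}(u)^2+h_{N-2}(u)^2\big),\qquad k\geq N,
\]
on the support of $\mu_m$, with a constant independent of $m$ and $k$.

The last factor has integral $2$ with respect to $\mu_m$. Thus $|L_m(h_k^2)|\lesssim e^{\varepsilon(k-N)}$ for $k\geq N$, while $L_m(h_k^2)=0$ for $k<N$. By \eqref{eq_inv}, $E_{m,i}=0$ for $i<-2K$, and $|E_{m,i}|\lesssim e^{\varepsilon i}$ otherwise. If we choose $e^\varepsilon\kappa<1$, the coefficients in \eqref{eq_Wm} are dominated by a fixed sequence in $\ell^2(\Z)$. Lemma \ref{lem_jensen} now applies, and by \eqref{eq_E} the limit in its part (c) is the stated one along every subsequence.
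\end{proof}

It remains to choose $a$ so that $|E|$ is constant. This is Szeg\H{o}'s way of solving an extremal problem \cite{Sz75}; compare \cite{BSW01} for rational approximation.

\begin{proof}[Proof of Theorem \ref{th_app}(c)]
\emph{Upper bound}. The function
\[
a_*(t)=\prod_{j\geq1}\big(1-\kappa^{2j}t\big)^{-1/2}
\]
is analytic and has no zeros in $|t|<\kappa^{-2}$. On $|t|=\kappa$ we have $1/t=\bar t/\kappa^2$, and therefore
\[
a_*(1/t)=\overline{(1-t)^{-1/2}\,a_*(t)}.
\]
So the integrand in Lemma \ref{lem_constr} is identically $1$ for $a_*$. The Taylor polynomials of $a_*$ converge uniformly on $|t|\leq1/\kappa$, and those of high degree have no zeros there. Let $Q_m=e^{-\Delta_m(q_m)}P_m^{q_m}$, which attains \eqref{eq_psi}. Applying Lemma \ref{lem_constr} to these polynomials gives
\begin{equation}\label{eq_up}
\limsup_{m\to\infty}2\Psi(Q_m)/\eta_m^2\leq1.
\end{equation}

\smallskip
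\noindent\emph{Lower bound}. By part (a), $Q_m$ is symmetric and has $m$ atoms. The polynomial of degree $m$ that vanishes at the atoms of $\mu_m$ has the parity of $m$, so it can be normalized as in \eqref{eq_p}. Moreover, $\rho_{Q_m}\leq\sqrt e$, so \eqref{eq_phi} and \eqref{eq_up} give $\|W_m\|_2^2\leq\frac52\Psi(Q_m)=O(\eta_m^2)$. Along any subsequence provided by Lemma \ref{lem_jensen},
\begin{equation}\label{eq_chain}
1\geq\liminf\frac{2\Psi(Q_m)}{\eta_m^2}\geq\|E\|^2\geq\exp\Big(2\int_\kappa^{1/\kappa}n_a(r)\,\frac{dr}r\Big)\geq1.
\end{equation}
Together with \eqref{eq_up}, this shows that $1-e^{-\Delta_m(q_m)}=\Psi(Q_m)\sim\eta_m^2/2$ along the full sequence. The asymptotic formula for $\Delta_m(q_m)$ follows.

\smallskip
\noindent\emph{Location of the atoms}. Equality holds throughout \eqref{eq_chain}, so $a$ has no zeros in $|t|<1/\kappa$. By Lemma \ref{lem_herm}(b) and the bound on $a_{m,j}$ in Lemma \ref{lem_jensen}, along the subsequence,
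\[
F_m(z):=\frac{p_m(\sqrt mz)}{h_m(\sqrt mz)}\longrightarrow a(\zeta^2)
\]
uniformly on $|z|\geq2+\delta$, for each $\delta>0$. The limit is bounded away from zero. Hence all zeros of $p_m$ satisfy $|u|\leq(2+o(1))\sqrt m$. For fixed $n$, the sums of the $n$-th powers of the zeros of $p_m(\sqrt mz)$ and of $h_m(\sqrt mz)$ differ by
\[
\frac1{2\pi i}\oint_{|z|=3}z^n\,\frac{F_m'(z)}{F_m(z)}\,dz=O(1).
\]
The two normalized counting measures thus have the same limiting moments. So the zeros of $p_m$, divided by $2\sqrt m$, follow the semicircle law, and the largest of them tends to $1$. These conclusions do not depend on the subsequence, and hold therefore for the full sequence. By \eqref{eq_var}, the atoms of $P_m^{q_m}$ are the zeros of $p_m$ multiplied by $\sqrt{q_m/\tau_m}$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSW01}
L.~Baratchart, H.~Stahl, and F.~Wielonsky.
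Asymptotic error estimates for $L^2$ best rational approximants to Markov functions.
\emph{J. Approx. Theory} 108 (2001).

\bibitem{BD26}
L.~Barletta and A.~Dytso.
Support size of $\varepsilon$-capacity-achieving inputs for the amplitude-constrained AWGN channel.
arXiv:2604.14915, 2026.

\bibitem{Br86}
D.~Braess.
\emph{Nonlinear Approximation Theory}. Springer, 1986.

\bibitem{Du70}
P.~L. Duren.
\emph{Theory of $H^p$ Spaces}. Academic Press, 1970.

\bibitem{DYPS20}
A.~Dytso, S.~Yagli, H.~V. Poor, and S.~Shamai.
The capacity achieving distribution for the amplitude constrained additive Gaussian channel: an upper bound on the number of mass points.
\emph{IEEE Trans. Inform. Theory} 66 (2020).

\bibitem{GRS18}
K.~Gr\"ochenig, J.~L. Romero, and J.~St\"ockler.
Sampling theorems for shift-invariant spaces, Gabor frames, and totally positive functions.
\emph{Invent. Math.} 211 (2018).

\bibitem{GRS20}
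K.~Gr\"ochenig, J.~L. Romero, and J.~St\"ockler.
Sharp results on sampling with derivatives in shift-invariant spaces and multi-window Gabor frames.
\emph{Constr. Approx.} 51 (2020).

\bibitem{KS19}
T.~Karvonen and S.~S\"arkk\"a.
Gaussian kernel quadrature at scaled Gauss--Hermite nodes.
\emph{BIT} 59 (2019).

\bibitem{MWY}
Y.~Ma, Y.~Wu, and P.~Yang.
On the best approximation by finite Gaussian mixtures.
arXiv:2404.08913, 2024.

\bibitem{MP77}
C.~A. Micchelli and A.~Pinkus.
Moment theory for weak Chebyshev systems with applications to monosplines, quadrature formulae and best one-sided $L^1$-approximation by spline functions with fixed knots.
\emph{SIAM J. Math. Anal.} 8 (1977).

\bibitem{Pe90}
F.~Peherstorfer.
Linear combinations of orthogonal polynomials generating positive quadrature formulas.
\emph{Math. Comp.} 55 (1990).

\bibitem{Ro21}
J.~L. Romero.
Sign retrieval in shift-invariant spaces with totally positive generator.
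\emph{J. Fourier Anal. Appl.} 27 (2021).

\bibitem{peak26}
Support transitions and the high-amplitude counting law for the peak-constrained scalar Gaussian channel.
Preprint, arXiv:2612.08808, 2026.

\bibitem{Sz75}
G.~Szeg\H{o}.
\emph{Orthogonal Polynomials}. Fourth edition, American Mathematical Society, 1975.

\bibitem{WV10}
Y.~Wu and S.~Verd\'u.
The impact of constellation cardinality on Gaussian channel capacity.
In \emph{48th Annual Allerton Conference on Communication, Control, and Computing}, 620--628, 2010.

\bibitem{Xu94}
Y.~Xu.
A characterization of positive quadrature formulae.
\emph{Math. Comp.} 62 (1994).

\end{thebibliography}

\end{document}
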